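\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\cc}{\mathcal C}
\newcommand{\fc}{\mathcal F}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\partial}

\begin{document}

\title{The Cauchy transform and $\opa$ with prescribed support\\
on Hartogs triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\Omega$ be a domain in a complex manifold $X$. This note is about the
following question.

\smallskip
{\sl If a $\opa$-closed $(0,1)$-form on $X$ vanishes outside $\ol\Omega$, is it
the $\opa$ of an equally regular function which also vanishes outside
$\ol\Omega$?}
\smallskip

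Let $\fc$ stand for one of the classes $\cc^k$ ($0\le k<\infty$), $\cc^\infty$,
$L^2_{loc}$, or the class $cur$ of all currents. The operator $\opa$ is always
taken in the sense of currents. Write $Z_\fc(X)$ for the space of $\opa$-closed
$(0,1)$-forms of class $\fc$ on $X$ with support in $\ol\Omega$. Write
$B_\fc(X)$ for the subspace of those equal to $\opa v$ for some $v$ of class
$\fc$ with support in $\ol\Omega$. The obstruction to a positive answer is the
group
$$H^{0,1}_{\ol\Omega,\fc}(X)=Z_\fc(X)/B_\fc(X),$$
which carries the quotient topology.

We take for $\Omega$ a Hartogs triangle, and give a short elementary proof of
two theorems of Laurent-Thi\'ebaut and Shaw \cite{LS}.

\begin{thm}\label{affine}
Let $\Omega=\{|z|>|w|\}\subset\cb^2$. The group
$H^{0,1}_{\ol\Omega,\fc}(\cb^2)$ is zero for $\fc=\cc^\infty$. It is nonzero,
and even infinite dimensional, for $\fc=\cc^k$ $(0\le k<\infty)$, for
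$\fc=L^2_{loc}$ and for $\fc=cur$.
\end{thm}

\begin{thm}\label{projective}
Let $\Omega=\{[z_0:z_1:z_2]~|~|z_1|>|z_2|\}\subset\cp^2$. The group
$H^{0,1}_{\ol\Omega,\fc}(\cp^2)$ is zero for $\fc=\cc^k$ $(0\le k\le\infty)$.
It is Hausdorff and infinite dimensional for $\fc=L^2$ and for $\fc=cur$.
\end{thm}

We also recover their application to $L^2$ cohomology. For the triangle in
$\cp^2$, let $\opa_s$ be the closure, in the $L^2(\Omega)$ graph norm, of $\opa$
acting on forms smooth up to the boundary, that is, on restrictions of smooth
forms on $\cp^2$. Denote its cohomology by $H^{p,q}_{\opa_s,L^2}(\Omega)$.

\begin{cor}\label{strong}
For the triangle in $\cp^2$, we have $\dim H^{2,1}_{\opa_s,L^2}(\Omega)=\infty$.
\end{cor}

The proof in \cite{LS} uses the vanishing of $H^{0,1}(X)$ and the Dolbeault
isomorphism in each class to pass to an extension problem for holomorphic
functions. That problem is treated with Sibony's extension theorem \cite{Si},
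Whitney's extension theorem, and results of \cite{CS} on holomorphic functions
in $W^1$. The Hausdorff property takes two further arguments: Serre duality with
Malgrange's theorem for currents, and $L^2$ Serre duality with Friedrichs' lemma
for $L^2$ forms.

We need none of these results. In both manifolds and in every class, a form lies
in $B_\fc(X)$ exactly when one explicit Cauchy integral vanishes on
$\{|z|<|w|\}$ (Proposition \ref{criterion}). This is a closed condition, so all
the groups are Hausdorff. The obvious bound \eqref{bound} for the integral then
gives both vanishing statements. Apart from one-variable function theory, we use
only convolution, analytic continuation, and Weyl's lemma that a distribution
annihilated by $\opa$ is a holomorphic function.

The integral is the classical solution of the $\opa$-equation with compactly
supported data, familiar from Ehrenpreis' approach to Hartogs' theorem
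(\cite{Eh}, \cite[Theorem 2.3.1]{Ho}). Amar and Mongodi \cite{AM} use such
transforms to obtain compactly supported solutions in $L^r$. The forms which
give non-vanishing, and the reason why they are not exact, come from \cite{LS},
which builds on \cite{CS}. The idea of restricting to lines through the vertex
is also in \cite{LS}, and the role of smoothness at the vertex goes back to
\cite{Si}.

The later work known to us deals mainly with the $L^2$ theory on the triangle
itself \cite{BFLS,Sh,Ch}. In particular, Shaw \cite{Sh} obtains Corollary
\ref{strong} for the weak operator, and J.~Chen \cite[\S 3]{Ch} proves this by
slicing explicit $(2,1)$-forms. We use a variant of Chen's forms, with a residue
computation in place of his metric comparison and $L^2$ removability argument.

Section 1 recalls the Cauchy transform, and Section 2 contains the criterion and
the Hausdorff property. Theorem \ref{affine} is proved in Section 3. Theorem
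\ref{projective} and Corollary \ref{strong} are proved in Section 4.

\section{The Cauchy transform and uniqueness of the solution}

Let $D\subset\cb$ be open, let $r\ge0$ be a continuous function on $D$, and set
$$A=\{(z,w)\in D\times\cb~|~|w|\le r(z)\}.$$
For a distribution $g$ on $D\times\cb$ with support in $A$, let $Kg$ be its
convolution with $1/(\pi w)$ in the second variable:
$$Kg(z,w)=\frac1\pi\int_\cb\frac{g(z,w-\zeta)}{\zeta}\,d\lambda(\zeta),$$
where $\lambda$ is Lebesgue measure. On a relatively compact open subset $V$ of
$D\times\cb$, only the values $|\zeta|\le\sup_V(|w|+r(z))$ contribute. So on $V$
the operator $K$ is convolution with a fixed finite measure of compact support.
Hence $K$ is well defined, commutes with derivatives, preserves each class
$\fc$, and is continuous for the weak topology of distributions. It also
commutes with restriction to a smaller $D$. Since $1/(\pi w)$ is a fundamental
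solution of $\pa_{\ol w}$,
\begin{equation}\label{inverse}
\pa_{\ol w}Kg=K\pa_{\ol w}g=g.
\end{equation}

\begin{prop}\label{cauchy}
Let $f=a\,d\ol z+b\,d\ol w$ be a $\opa$-closed current on $D\times\cb$ with
support in $A$. Then $\opa Kb=f$. If $\opa v=f$ and $v$ has support in $A$, then
$v=Kb$.
\end{prop}
\begin{proof}
By \eqref{inverse}, $\pa_{\ol w}Kb=b$ and
$\pa_{\ol z}Kb=K\pa_{\ol z}b=K\pa_{\ol w}a=a$. In the same way,
$v=K\pa_{\ol w}v=Kb$.
\end{proof}

\section{A criterion for solving $\opa$ with prescribed support}

From now on $X$ is $\cb^2$ or $\cp^2$, and $\Omega$ is the corresponding
triangle. We identify $\cb^2$ with the chart $\{z_0\ne0\}$ by
$(z,w)=(z_1/z_0,z_2/z_0)$, and set
$$G=\cb^2\setminus\ol\Omega=\{|z|<|w|\}.$$
In $\cp^2$ we also use the chart $U'=\{z_1\ne0\}$, with coordinates
$(z',w')=(z_0/z_1,z_2/z_1)$. On the overlap $(z',w')=(1/z,w/z)$, and
$\ol\Omega\cap U'=\{|w'|\le1\}$.

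Given $f\in Z_\fc(X)$, write $f=a\,d\ol z+b\,d\ol w$ on $\cb^2$ and put
$u_f=Kb$, taking $D=\cb$ and $r(z)=|z|$. Then $u_f$ is of class $\fc$ and
$\opa u_f=f$ on $\cb^2$. In particular $u_f$ is holomorphic on $G$.

\begin{prop}\label{criterion}
A form $f\in Z_\fc(X)$ belongs to $B_\fc(X)$ if and only if $u_f=0$ on $G$.
\end{prop}
\begin{proof}
Proposition \ref{cauchy} shows that the condition is necessary, and that it is
sufficient when $X=\cb^2$.

Let $X=\cp^2$ and suppose that $u_f=0$ on $G$. Proposition \ref{cauchy}, applied
in the coordinates $(z',w')$ with $r=1$, gives a solution $u'$ of $\opa u'=f$ on
$U'$, of class $\fc$. On the overlap $\{z'\ne0\}$, $u_f$ is a solution with
support in $\{|w'|\le1\}$. By the uniqueness statement with
$D=\cb\setminus\{0\}$, we have $u'=u_f$ there. Thus $u'$, which is holomorphic
on $\{|w'|>1\}$, vanishes on a dense subset of that set, and so on all of it.
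The two charts cover $\ol\Omega$. Therefore $u_f$ on $\cb^2$, $u'$ on $U'$ and
$0$ on $\cp^2\setminus\ol\Omega$ fit together to give the required solution.
\end{proof}

\begin{cor}\label{hausdorff}
All the groups $H^{0,1}_{\ol\Omega,\fc}(X)$ are Hausdorff.
\end{cor}
\begin{proof}
The space $B_\fc(X)$ is the kernel of the map $f\mapsto u_f|_G$, which is
continuous for the weak topology of currents. So it is closed in $Z_\fc(X)$ for
that topology and for every finer one. This covers the usual topologies of
$\cc^k$, $\cc^\infty$ and $L^2_{loc}$, and the strong topology of currents.
\end{proof}

When $f$ is continuous, set $M(z)=\max_{|\zeta|\le|z|}|b(z,\zeta)|$. The disc
$\{|\zeta|\le|z|\}$ has area $\pi|z|^2$, so on $G$ we have
\begin{equation}\label{bound}
|u_f(z,w)|
=\Bigl|\frac1\pi\int_{|\zeta|\le|z|}\frac{b(z,\zeta)}{w-\zeta}\,
d\lambda(\zeta)\Bigr|
\le\frac{|z|^2M(z)}{|w|-|z|}.
\end{equation}

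\section{The case of the triangle in $\cb^2$}

\begin{prop}\label{smooth}
$H^{0,1}_{\ol\Omega,\cc^\infty}(\cb^2)=0$.
\end{prop}
\begin{proof}
Let $f\in Z_{\cc^\infty}(\cb^2)$. The function $b$ and all its derivatives
vanish on $G$, hence at the origin. So $M(z)=O(|z|^N)$ as $z\to0$, for every
$N$. Fix $w\ne0$. By \eqref{bound}, the function $u_f(\cdot,w)$, holomorphic on
the disc $\{|z|<|w|\}$, has a zero of infinite order at $z=0$. Hence $u_f=0$ on
$G$, and Proposition \ref{criterion} applies.
\end{proof}

We turn to the examples. Fix a smooth function $\chi$ with compact support in
$\cb$, equal to $1$ near the closed unit disc. For $j\ge1$, set
$$h_j=\chi(z_1/z_2)\,(z_1/z_2)^j,\qquad f_j=\opa h_j,$$
with $h_j=0$ where $z_2=0$. The function $h_j$ is bounded, smooth on $\cp^2$
except at the origin $[1:0:0]$, and holomorphic outside $\ol\Omega$. Thus $f_j$
is a $\opa$-closed current on $X$ with support in $\ol\Omega$.

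\begin{lem}\label{regular}
We have $f_j\in Z_{L^2_{loc}}(X)$, and $z^{k+2}f_j\in Z_{\cc^k}(\cb^2)$ for
$0\le k<\infty$.
\end{lem}
\begin{proof}
Only the regularity at the origin needs checking. Write $x=(z,w)$ and
$\eta_\varepsilon(x)=\eta(x/\varepsilon)$, where $\eta$ is smooth, zero for
$|x|\le1$ and equal to $1$ for $|x|\ge2$. The $L^1$ norm of
$h_j\,\opa\eta_\varepsilon$ is $O(\varepsilon^3)$, so
$f_j=\lim\opa(\eta_\varepsilon h_j)=\lim\eta_\varepsilon f_j$ as currents. Away
from the origin the coefficients of $f_j$ are smooth and positively homogeneous
of degree $-1$, because $h_j$ is homogeneous of degree $0$. As $|x|^{-1}$ is
locally square integrable in $\cb^2$, the last limit holds in $L^2_{loc}$. The
coefficients of $z^{k+2}f_j$ are positively homogeneous of degree $k+1$, hence
of class $\cc^k$.
\end{proof}

\begin{prop}\label{independent}
For every integer $m\ge0$, the currents $z^mf_j$, $j\ge1$, are linearly
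independent modulo $B_{cur}(\cb^2)$.
\end{prop}
\begin{proof}
Suppose that $z^m\sum_{j=1}^Nc_jf_j=\opa v$, where $v$ has support in
$\ol\Omega$. Then $F=z^m\sum c_jh_j-v$ is an entire function. It equals
$z^m\sum c_j(z/w)^j$ on $G$, and so on $\{w\ne0\}$ by analytic continuation.
Since $F(1,w)=\sum c_jw^{-j}$ has no pole at $w=0$, all the $c_j$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
The smooth case is Proposition \ref{smooth}. Since $B_\fc\subset B_{cur}$, the
other cases follow from Lemma \ref{regular} and Proposition \ref{independent},
with $m=k+2$ for $\cc^k$ and $m=0$ for $L^2_{loc}$ and for currents.
\end{proof}

\section{The case of the triangle in $\cp^2$}

In $\cp^2$, decay at infinity takes the place of flatness at the origin.

\begin{prop}\label{continuous}
$H^{0,1}_{\ol\Omega,\cc^k}(\cp^2)=0$ for $0\le k\le\infty$.
\end{prop}
\begin{proof}
Let $f\in Z_{\cc^k}(\cp^2)$, and let $b'$ be its coefficient of $d\ol{w'}$ in
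the chart $U'$. Then $\ol z\,b(z,w)=b'(1/z,w/z)$ for $z\neq0$. Both $b$ and $b'$
are bounded on the closed unit bidisc, so $|z|M(z)\le C\min(1,|z|)$ for all $z$.
Fix $t$ with $|t|<1$. By \eqref{bound},
$$|u_f(tw,w)|\le\frac{C\min(1,|w|)}{1-|t|},\qquad w\ne0.$$
So $w\mapsto u_f(tw,w)$ extends to a bounded entire function which vanishes at
$0$. It is zero by Liouville's theorem. Hence $u_f=0$ on $G$, and Proposition
\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}]
The vanishing is Proposition \ref{continuous}, and the Hausdorff property is
Corollary \ref{hausdorff}. The forms $f_j$ lie in $Z_{L^2}(\cp^2)$ by Lemma
\ref{regular}. They are linearly independent modulo $B_{cur}(\cp^2)$, by
restriction to $\cb^2$ and Proposition \ref{independent}. So the groups for
$L^2$ and for currents are infinite dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
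The functionals $\Lambda_j(\phi)=\int_\Omega f_j\wedge\phi$ are continuous on
$L^2_{2,1}(\Omega)$. Since $f_j$ is $\opa$-closed on $\cp^2$ and vanishes almost
everywhere outside $\Omega$, we have $\Lambda_j(\opa\psi)=0$ for every smooth
$(2,0)$-form $\psi$ on $\cp^2$. By continuity, $\Lambda_j$ vanishes on the range
of $\opa_s$.

In the coordinates $(z',w')$ we have $\Omega=\cb\times\{|w'|<1\}$. Choose a
smooth $(1,1)$-form $\alpha$ in the variable $z'$, with compact support and
integral $1$, and set
$$\phi_l=\chi(w')\,(w')^{l-1}\,dw'\wedge\alpha,\qquad l\ge1.$$
This form has compact support in $U'$, so it is smooth on $\cp^2$, and it is
$\opa$-closed on $\Omega$. Thus $\phi_l\in\ker\opa_s$. The function $h_j$
depends only on $w'$ and equals $(w')^{-j}$ for $|w'|=1$. The theorems of Fubini
and Stokes give
$$\Lambda_j(\phi_l)=\int_{|w'|<1}\opa h_j\wedge(w')^{l-1}dw'
=\int_{|w'|=1}(w')^{l-j-1}dw'=2\pi i\,\delta_{jl}.$$
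Hence the $\phi_l$ are linearly independent modulo the range of $\opa_s$.
\end{proof}

\bigskip
\noindent{\bf Remarks:}
\begin{enumerate}
\item The condition in Proposition \ref{criterion} does not depend on $\fc$. For
the two triangles, this explains why the maps
$H^{0,1}_{\ol\Omega,\fc}(X)\to H^{0,1}_{\ol\Omega,cur}(X)$ are injective, a fact
proved for general domains in \cite{LS}.

\item The last proof also works for the weak operator considered in
\cite{Sh,Ch}. Suppose that $\psi$ and $\opa\psi$ are square integrable on
$\Omega$. The form $\eta_\varepsilon f_j$ is a test form on $\Omega$, and
$\opa\eta_\varepsilon\wedge f_j$ is bounded in $L^2$ by homogeneity. Hence
$$\Bigl|\int_\Omega\eta_\varepsilon f_j\wedge\opa\psi\Bigr|
=\Bigl|\int_\Omega\opa\eta_\varepsilon\wedge f_j\wedge\psi\Bigr|
\le C\,\|\psi\|_{L^2(\Omega\cap\{|x|\le2\varepsilon\})}\longrightarrow0,$$
and $\Lambda_j(\opa\psi)=0$. So the $\phi_l$ remain independent modulo the
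closure of the range of the weak operator.
\end{enumerate}

\end{document}
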